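\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb R}
\def\e{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of $C^\infty$ regularity in the Alt--Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Restrepo and Ros-Oton: for $\Delta u=u^{\gamma-1}$ with $\gamma\in(0,2)$, free boundaries of class $C^{1,\alpha}$ are $C^\infty$, and $u^{\frac{2-\gamma}{2}}$ and $u/d^{\frac{2}{2-\gamma}}$ are smooth up to the free boundary.

The proof uses no regularity theory for degenerate or singular operators. In hodograph variables the equation is quadratic, and one Caccioppoli inequality shows that doubling the order of a tangential finite difference gains a fixed power of the step.
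\end{abstract}

\maketitle

\section{Introduction}

The Alt--Phillips problem \cite{AP86} concerns non-negative minimizers of
\[
J(u)=\int {\textstyle\frac12}|\nabla u|^2+{\textstyle\frac1\gamma}u^\gamma,\qquad \gamma\in(0,2).
\]
For $\gamma=1$ this is the obstacle problem, and the Bernoulli problem appears in the limit $\gamma\to0$. Minimizers belong to $C^{\frac{2}{2-\gamma}}$, and the free boundary $\partial\{u>0\}$ is $C^{1,\alpha}$ away from a closed singular set; see \cite{AP86,DS21}.

The passage from $C^{1,\alpha}$ to $C^\infty$ is recent, and has been carried out in several ways:
\begin{enumerate}
\item Fotouhi--Koch \cite{FK} treated $\gamma\in(1,2)$ and Allen--Kriventsov--Shahgholian \cite{AKS} treated $\gamma\in(\frac23,2)$, by hodograph methods.
\item Restrepo and Ros-Oton \cite{RR} covered all $\gamma\in(0,2)$. They built a boundary Schauder theory for $-\Delta+\kappa/d^2$ and combined it with the weighted Schauder estimates of Terracini--Tortone--Vita \cite{TTV}.
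\item Carducci and Tortone \cite{CT} gave a shorter proof, valid also for negative exponents. They apply the hodograph transform and derive quasilinear Schauder estimates from the linear theory of \cite{TTV}.
\end{enumerate}
See also \cite{CLW} for negative exponents, \cite{Z} for fully nonlinear equations, and \cite{FK,DJS} for analyticity results, which we do not address.

The proofs in \cite{RR,CT} rest on two substantial inputs: Schauder estimates for degenerate operators, and the improvement of flatness of De Silva--Savin \cite{DS21}. Our aim is a proof that needs neither. The only estimates we quote are Morrey's inequality and the interior estimates for Poisson's equation \cite{GT}.

\subsection{Main result}

A free boundary point is \emph{regular} if $\partial\{u>0\}$ is a $C^{1,\alpha}$ graph near it, for some $\alpha>0$. We write $d$ for the distance to the free boundary.

\begin{theorem}\label{thm main}
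Let $\gamma\in(0,2)$, and let $0\le u\in C^1(B_1)$ be a viscosity solution of
\begin{equation}\label{eq u}
\Delta u=u^{\gamma-1}\quad\text{in}\quad\{u>0\}\cap B_1.
\end{equation}
Then, near every regular point $x_0\in\partial\{u>0\}\cap B_1$:
\begin{itemize}
\item The free boundary is a $C^\infty$ hypersurface.
\item The functions $u^{\frac{2-\gamma}{2}}$ and $u/d^{\frac{2}{2-\gamma}}$ are $C^\infty$ in $\{u>0\}$ up to the free boundary.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{RR}, with the hypothesis $u\in C^{\frac2{2-\gamma}}$ relaxed to $u\in C^1$. If $u$ is positive on both sides of the free boundary, the statement holds on each side.

\subsection{The equation for $w$}

As in \cite{AP86,DS21}, we define $w$ by
\[
u=c_\gamma w^\beta,\qquad \beta:=\frac{2}{2-\gamma},\qquad c_\gamma:=\Big(\frac{(2-\gamma)^2}{2\gamma}\Big)^{\frac1{2-\gamma}}.
\]
Then $|\nabla w|^2=\frac\gamma2u^{-\gamma}|\nabla u|^2$, and with $s:=\beta\gamma>0$ equation \eqref{eq u} becomes
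\begin{equation}\label{eq w}
w\Delta w=\frac s2\big(1-|\nabla w|^2\big)\quad\text{in}\quad\{w>0\}.
\end{equation}
The higher regularity is contained in the next statement.

\begin{theorem}\label{thm w}
Let $s>-1$ and $\theta\in(0,1)$. Let $\Omega$ be a $C^{1,\theta}$ domain near $0\in\Gamma:=\partial\Omega$, and let $w\in C^{1,\theta}(\overline\Omega)\cap C^\infty(\Omega)$ be a positive solution of \eqref{eq w} in $\Omega$, with $w=0$ and $|\nabla w|=1$ on $\Gamma$. Assume that
\begin{equation}\label{eq flux}
w^s\big(|\nabla w|^2-1\big)\to0\quad\text{uniformly as}\quad d\to0,
\end{equation}
which is automatic if $s\geq0$. Then, near $0$, $\Gamma$ is $C^\infty$ and $w$ is $C^\infty$ up to $\Gamma$.
\end{theorem}

We only need $s>0$. The range $s\in(-1,0)$, which corresponds to the negative exponents of \cite{CT}, costs nothing more.

\subsection{Strategy of the proofs}

Let $y=(x',w(x))$ be the hodograph variables. We show that
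\[
\Gamma\in C^{1,\alpha}\quad\overset{(a)}{\Longrightarrow}\quad w\in C^{1,\theta}\quad\overset{(b)}{\Longrightarrow}\quad \nabla w\text{ is smooth in }y'\quad\overset{(c)}{\Longrightarrow}\quad \Gamma,\,w\in C^\infty .
\]

Step (a) is the part that \cite{RR,CT} obtain from the improvement of flatness. Since $\Gamma$ is already $C^{1,\alpha}$, a direct argument is available. The maximum principle gives $|\nabla w|\leq1$ up to a small error, so $w$ is almost subharmonic. Green's formula then bounds the averages of the normal derivative from below, and the two bounds together force $\nabla w$ to be close to the unit normal.

Step (b) is the main point. Let $U$ consist of $\nabla w$ and the gradient of its hodograph transform, both minus $e_n$, and let $\delta_\tau$ be the finite difference with tangential step $\tau$. We prove
\begin{equation}\label{eq key}
\|\delta_\tau^{2k}U\|_{L^2(y_n^sdy)}\leq C|\tau|^\theta\,\|\delta_\tau^{k}U\|_{L^2(y_n^sdy)}.
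\end{equation}
The reason is that the equation is quadratic in $U$. When $2k$ differences fall on a product, either all of them hit the same factor, or one factor receives at least $k$ and the other at least one. Terms of the first kind are absorbed in the Caccioppoli inequality, and terms of the second kind give the right-hand side of \eqref{eq key}. Iterating, high order differences of $U$ decay faster than any prescribed power of $|\tau|$. We never differentiate the equation in this step, and the weight matters only because it does not depend on $y'$.

In step (c), we integrate the equation in $y_n$.

Several ingredients are borrowed. The hodograph transform is that of Kinderlehrer--Nirenberg \cite{KN}. It was used for this problem in \cite{FK,AKS,CT}, and the divergence form \eqref{eq div} is the one in \cite{CT}, the closest earlier work. The gradient bound in (a) is of a type found in \cite{AP86,M}. Tangential differences, followed by the recovery of normal derivatives from the equation, go back to Nirenberg \cite{N}. Our splitting of products is a discrete analogue of Bony's paralinearization \cite{B}, and Lemma \ref{lem smooth} is classical approximation theory \cite{DL}. What we add is the use of \eqref{eq key} in place of Schauder theory, and the direct argument for (a).

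\subsection{Organization of the paper}

Step (a) occupies Section \ref{sec2}, which is independent of the rest. Section \ref{sec3} contains step (b). In Section \ref{sec4} we carry out (c) and prove both theorems. Two elementary lemmas on finite differences are collected in Section \ref{sec5}.

\subsection{Notations and conventions}

We write $x=(x',x_n)$ and $B_r^+=B_r\cap\{x_n>0\}$. Primes on vectors and operators refer to the first $n-1$ variables. For $\tau\in\R^{n-1}\times\{0\}$ we set $\delta_\tau f(y)=f(y+\tau)-f(y)$. Constants $C,c>0$ may depend on the solution and may change between lines. They never depend on $\tau$.

\section{First estimates near the free boundary}\label{sec2}

Let $u$ be as in Theorem \ref{thm main}. By interior regularity $u$ is smooth in $\{u>0\}$, and $\nabla u=0$ on $\{u=0\}$ because $0\le u\in C^1$. After a rigid motion and a rescaling $u(rx)/r^\beta$, we may assume that $x_0=0$ and
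\[
\Omega:=\{u>0\}\cap B_1=\{x_n>\varphi(x')\}\cap B_1,\qquad \varphi\in C^{1,\alpha},\quad \varphi(0)=0,\quad 0<\alpha\leq{\textstyle\frac12}.
\]
(If $u>0$ on both sides of the graph, replace $u$ by $0$ on one side; the result is still $C^1$.) We denote by $\Gamma$ the graph and by $\nu$ its inner unit normal.

\begin{lemma}\label{lem gradient}
We have $|\nabla w|^2\leq1+C_1w^{1/2}$ in $\Omega\cap B_{1/2}$. In particular, $w$ is Lipschitz in $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $P:=|\nabla u|^2-\frac2\gamma u^\gamma$ and $a:=\frac{2+3\gamma}4$, so that $\gamma<a<1+\frac\gamma2<2$. The claim is equivalent to $P\leq Cu^a$. In $\Omega$ we have $\nabla P=2D^2u\nabla u-2u^{\gamma-1}\nabla u$ and $\Delta P=2|D^2u|^2-2u^{2\gamma-2}$. Hence
\begin{equation}\label{eq P}
|\nabla u|^2\Delta P\geq{\textstyle\frac12}|\nabla P|^2+2u^{\gamma-1}\nabla u\cdot\nabla P.
\end{equation}
Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$. For $\e\in(0,1)$ let $\bar u:=u+\e$. It suffices to bound $G:=\eta^2P/\bar u^a$ from above independently of $\e$.

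The function $G$ is continuous, and vanishes where $u$ or $\eta$ does. We may assume that its maximum is positive, and we compute at a maximum point, where $u$, $\eta$, $P$ and $|\nabla u|$ are positive. Let $K$ be a large constant. If $\eta|\nabla u|\leq K\bar u$, then $G\leq K^2\bar u^{2-a}\leq C$ and we are done. Otherwise $1/\eta<|\nabla u|/(K\bar u)$, and the conditions $\nabla\log G=0$ and $\Delta\log G\leq0$ give
\[
\frac{\nabla P}{P}=\frac a{\bar u}\Big(\nabla u+O(K^{-1})|\nabla u|\Big),\qquad
\frac{\Delta P}P\leq\frac{au^{\gamma-1}}{\bar u}+\big(a^2-a+O(K^{-1})\big)\frac{|\nabla u|^2}{\bar u^2}.
\]
Inserting the first relation in \eqref{eq P}, we also get
\[
\frac{\Delta P}P\geq\big(a^2+O(K^{-1})\big)\frac{P}{2\bar u^2}+\big(2a+O(K^{-1})\big)\frac{u^{\gamma-1}}{\bar u}.
\]
Comparing the two bounds and multiplying by $\bar u^2/a$,
\[
(1-C/K)\Big(\frac a2P+u^{\gamma-1}\bar u\Big)\leq(a-1+C/K)|\nabla u|^2 .
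\]
But $\frac a2P+u^{\gamma-1}\bar u\geq\frac\gamma2P+u^\gamma=\frac\gamma2|\nabla u|^2$ and $\frac\gamma2>a-1$. This is a contradiction if $K$ is large, depending only on $\gamma$ and $\eta$.
\end{proof}

Next we compare $w$ with the one-dimensional solutions $\ell_z(x):=\big((x-z)\cdot\nu(z)\big)_+$.

\begin{lemma}\label{lem decay}
There is $\rho>0$ such that, for all $z\in\Gamma\cap B_\rho$ and $r<\rho$,
\[
\int_{B_r(z)}|\nabla(w-\ell_z)|^2\leq Cr^{n+\alpha}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: A subharmonic modification of $w$.} Let $v:=w+\Lambda w^{3/2}$ with $\Lambda:=2sC_1$, and take $\rho<\frac16$ so small that $\frac32\Lambda w^{1/2}\leq1$ in $B_{3\rho}$. In $\Omega\cap B_{3\rho}$,
\[
\Delta v=\big(1+{\textstyle\frac32}\Lambda w^{1/2}\big)\Delta w+{\textstyle\frac34}\Lambda w^{-1/2}|\nabla w|^2 .
\]
Where $|\nabla w|\leq1$, \eqref{eq w} gives $\Delta v\geq\Delta w\geq0$. Where $|\nabla w|>1$, Lemma \ref{lem gradient} gives $\Delta v\geq(\frac34\Lambda-sC_1)w^{-1/2}\geq0$. Since $v\geq w$ and $|\nabla v|\geq|\nabla w|$, in both cases
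\begin{equation}\label{eq v}
\Delta v\geq0,\qquad 1-{\textstyle\frac2s}v\Delta v\leq|\nabla v|^2\leq1+Cw^{1/2}.
\end{equation}
As $v\geq0$ vanishes outside $\Omega$, it is subharmonic in all of $B_{3\rho}$. Thus $\lambda:=\Delta v$ is a non-negative measure supported in $\overline\Omega$.

\smallskip
\emph{Step 2: Almost monotonicity.} Choose coordinates with $z=0$ and $\nu(z)=e_n$. Then $\Omega$ agrees with $\{x_n>0\}$ in $B_r$ outside the strip $\{|x_n|\leq Cr^{1+\alpha}\}$. Testing $\lambda$ with a cutoff and using that $v$ is Lipschitz, we get $\lambda(B_r)\leq Cr^{n-1}$. Let
\[
m(r):=r^{-n}\int_{B_r}\partial_nv=r^{-n-1}\int_{\partial B_r}x_nv .
\]
This function is bounded and locally Lipschitz. By Green's formula, applied to mollifications of $v$, for a.e.\ $r<\rho$ we have
\begin{equation}\label{eq m}
m'(r)=r^{-n-1}\int_{B_r}x_n\,d\lambda\geq r^{-n-1}\int_{B_r^+}x_n\,d\lambda-Cr^{\alpha-1}.
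\end{equation}

\smallskip
\emph{Step 3: The value at the origin.} Since $m$ is bounded and $\int_0 dr/r=\infty$, \eqref{eq m} yields radii $r_j\to0$ with $r_j^{-n}\int_{B_{r_j}^+}x_n\,d\lambda\to0$. So $v_j(x):=v(r_jx)/r_j$ satisfies $\Delta v_j\to0$ in $L^1_{\rm loc}(B_1^+)$. Along a subsequence, $v_j$ converges uniformly in $\overline{B_1}$ to some $v_0\geq0$, which is harmonic in $B_1^+$ and vanishes for $x_n\leq0$. Testing $\Delta(v_j-v_0)$ with $v_j-v_0$ times a cutoff shows that $\nabla v_j\to\nabla v_0$ in $L^2_{\rm loc}(B_1^+)$, so \eqref{eq v} gives $|\nabla v_0|=1$ in $B_1^+$. Then $2|D^2v_0|^2=\Delta|\nabla v_0|^2=0$ there, and $v_0=(x_n)_+$. Therefore $m(r_j)\to\frac12|B_1|$.

\smallskip
\emph{Step 4: Conclusion.} Integrating \eqref{eq m} from $r_j$ to $r$ and letting $j\to\infty$, we obtain $m(r)\geq\frac12|B_1|-Cr^\alpha$. Together with the upper bound in \eqref{eq v}, this gives
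\[
\int_{\Omega\cap B_r}|\nabla v-e_n|^2\leq(2+Cr^{1/2})|\Omega\cap B_r|-2r^nm(r)\leq Cr^{n+\alpha}.
\]
The lemma follows, because $|\nabla v-\nabla w|\leq Cr^{1/2}$ in $B_r$ and the strip meets $B_r$ in a set of measure at most $Cr^{n+\alpha}$.
\end{proof}

\begin{proposition}\label{prop holder}
For some $\theta\in(0,\alpha)$, the function $w$ is $C^{1,\theta}$ in $\overline\Omega$ near $0$, and $\nabla w=\nu$ on $\Gamma$.
\end{proposition}

\begin{proof}
Let $x\in\Omega$ be close to $0$, let $r=d(x)$, and write $x=z+r\nu(z)$ with $z\in\Gamma$. Set $\sigma:=\frac\alpha{4n}$. The function $f:=w-\ell_z$ is Lipschitz, so Lemma \ref{lem decay} gives $\int_{B_{2r}(z)}|\nabla f|^{2n}\leq Cr^{n+\alpha}$. Since $f(z)=0$, Morrey's inequality yields $|f|\leq Cr^{1+2\sigma}$ in $B_{2r}(z)$.

In particular $w\geq r/4$ in $B_{r/2}(x)$. Applying to \eqref{eq w} the interior $C^{1,1/2}$ and then $C^{2,1/2}$ estimates for Poisson's equation, we get $|D^2f|=|D^2w|\leq C/r$ in $B_{r/4}(x)$. Taylor's formula with step $r^{1+\sigma}$ now gives $|\nabla f(x)|\leq Cr^\sigma$. We have shown that
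\[
|\nabla w(x)-\nu(z)|\leq Cd(x)^\sigma,\qquad|D^2w(x)|\leq C/d(x).
\]
Let $t=|x-\tilde x|$ be small. If $d(x)\geq2\sqrt t$, the second bound gives $|\nabla w(x)-\nabla w(\tilde x)|\leq C\sqrt t$. Otherwise, the first bound and $\nu\in C^\alpha$ give $|\nabla w(x)-\nabla w(\tilde x)|\leq Ct^{\sigma/2}$. So $\theta=\sigma/2$ works.
\end{proof}

\section{Tangential regularity in hodograph variables}\label{sec3}

Let $w$ be as in Theorem \ref{thm w}, with $\nabla w(0)=e_n$. Near the origin, $x\mapsto y=(x',w(x))$ is a $C^{1,\theta}$ diffeomorphism from $\overline\Omega$ to $\{y_n\geq0\}$, smooth in the interior. We write its inverse as $y\mapsto(y',h(y))$ and set
\[
p(y):=\nabla h(y),\qquad q(y):=(\nabla w)(y',h(y)),\qquad A:=\Big(q',\,\frac{|q|^2-1}2\Big).
\]
Differentiating $w(y',h(y))=y_n$, we find
\begin{equation}\label{eq pq}
p'+p_nq'=0,\qquad p_nq_n=1.
\end{equation}
By the chain rule and \eqref{eq pq},
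\[
\dv A=\sum_{i<n}(w_{ii}+p_iw_{in})+p_n\sum_{j\leq n}q_jw_{jn}=\Delta w,
\]
while \eqref{eq w} says that $\Delta w=-sA_n/y_n$. Recalling \eqref{eq flux}, we conclude that
\begin{equation}\label{eq div}
\dv(y_n^sA)=0\quad\text{for }y_n>0,\qquad y_n^sA_n\to0\quad\text{uniformly as }y_n\to0.
\end{equation}

We keep both $p$ and $q$ as unknowns, because this makes all relations quadratic. Let $X:=p-e_n$, $Y:=q-e_n$ and $U:=(X,Y)$. Then $U\in C^\theta$, $U(0)=0$, and \eqref{eq pq} gives
\begin{equation}\label{eq quadratic}
Y+X=-X_nY,\qquad A+X=-X_nY+{\textstyle\frac12}|Y|^2e_n.
\end{equation}
Let $\|\cdot\|_r$ denote the norm of $L^2(B_r^+,\mu)$, where $d\mu=y_n^s\,dy$.

\begin{proposition}\label{prop doubling}
There is $R>0$ with the following property. For all $k\geq1$ and $r<r'<R$,
\[
\|\delta_\tau^{2k}U\|_r\leq C|\tau|^\theta\,\|\delta_\tau^kU\|_{r'}
\]
whenever $|\tau|\leq c$. The constants $C$ and $c$ may depend on $k$, $r$ and $r'$.
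\end{proposition}

\begin{proof}
Write $\delta=\delta_\tau$, and let
\[
V:=\delta^{2k}h,\qquad E(y):=|\tau|^\theta\sum_{i=0}^k|\delta^kU(y+i\tau)|.
\]
Note that $\nabla V=\delta^{2k}X$. We apply the discrete Leibniz rule (Lemma \ref{lem leibniz}) to the right-hand sides of \eqref{eq quadratic}, and get
\[
|\delta^{2k}Y+\nabla V|+|\delta^{2k}A+\nabla V|\leq C_0\Big(\sup_{B_R^+}|U|\Big)|\delta^{2k}U|+CE,
\]
where $C_0$ depends only on $n$. Fix $R$, independent of $k$, so that $C_0\sup_{B_R^+}|U|\leq\frac18$. Since $|\delta^{2k}U|\leq2|\nabla V|+|\delta^{2k}Y+\nabla V|$, we deduce
\begin{equation}\label{eq pointwise}
|\delta^{2k}U|\leq4|\nabla V|+CE,\qquad|\delta^{2k}A+\nabla V|\leq{\textstyle\frac12}|\nabla V|+CE.
\end{equation}

Let $r'':=\frac12(r+r')$, and let $\eta\in C_c^\infty(B_{r''})$ equal $1$ in $B_r$. The weight does not depend on $y'$, so $\delta^{2k}A$ also satisfies \eqref{eq div}. Integrating by parts in $\{y_n>t\}$ and letting $t\to0$, we find
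\[
\int_{B_R^+}\delta^{2k}A\cdot\nabla(\eta^2V)\,d\mu=0.
\]
By the second bound in \eqref{eq pointwise} and Young's inequality, this gives the Caccioppoli inequality
\[
\|\nabla V\|_r\leq C\big(\|E\|_{r''}+\|V\|_{r''}\big).
\]
Clearly $\|E\|_{r''}\leq C|\tau|^\theta\|\delta^kU\|_{r'}$. Moreover,
\[
V(y)=\int_0^1\tau\cdot\delta^{2k-1}X(y+t\tau)\,dt
\]
and $2k-1\geq k$, so $\|V\|_{r''}\leq C|\tau|\,\|\delta^kU\|_{r'}$. The first bound in \eqref{eq pointwise} completes the proof.
\end{proof}

\section{Higher regularity of the free boundary}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm w}]
Let $R$ be given by Proposition \ref{prop doubling}, and let $D:=B_R\cap\{y_n\geq0\}$. For $j\geq0$, let $\mathcal C_j$ be the class of functions in $C^\infty(B_R^+)$ all of whose derivatives of order at most $j$ in $y_n$, and of any order in $y'$, extend continuously to $D$. We prove by induction that $U\in\mathcal C_j$ for every $j$.

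\smallskip
\emph{Step 1: $U\in\mathcal C_0$.} Let $r<r'<R$. Starting from $|\delta_\tau U|\leq C|\tau|^\theta$ and applying Proposition \ref{prop doubling} $i$ times on nested half-balls, we get, for small $\tau$,
\[
\|\delta_\tau^{2^i}U\|_{r'}\leq C_i|\tau|^{(i+1)\theta}.
\]
The function $f:=\delta_\tau^{2^i}U$ is bounded in $C^\theta$, uniformly in $\tau$. So if $|f(y)|=M>0$ at some $y\in B_r^+$, then $|f|\geq M/2$ on $B_\varrho(y)\cap\{y_n>0\}\subset B_{r'}^+$, where $\varrho=cM^{1/\theta}$. This set has $\mu$-measure at least $c\varrho^{n+s_+}$, whence
\[
M^{2+(n+s_+)/\theta}\leq C\|f\|_{r'}^2\leq C|\tau|^{2(i+1)\theta}.
\]
The exponent on the left does not depend on $i$. Thus for every $N$ there is $m$ such that $|\delta_\tau^mU|\leq C|\tau|^N$ in $B_r^+$ for small $\tau$. By Lemma \ref{lem smooth}, $U\in\mathcal C_0$.

\smallskip
\emph{Step 2: If $U\in\mathcal C_j$, then $U\in\mathcal C_{j+1}$.} We have $g:=\dv'q'\in\mathcal C_j$. Integrating \eqref{eq div} in $y_n$ gives $A_n=-y_n\int_0^1t^sg(y',ty_n)\,dt$, and therefore
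\[
\partial_nA_n=-g-\frac{sA_n}{y_n}=-g+s\int_0^1t^sg(y',ty_n)\,dt\in\mathcal C_j .
\]
Also, $\partial_np'=\nabla'p_n\in\mathcal C_j$. Hence $A_n$ and $p'$ belong to $\mathcal C_{j+1}$. By \eqref{eq pq}, so do
\[
p_n=\sqrt{\frac{1+|p'|^2}{1+2A_n}}\qquad\text{and}\qquad q=\frac{(-p',1)}{p_n},
\]
since $1+2A_n=|q|^2$ and $p_n$ are positive in $D$.

\smallskip
We conclude that $h\in C^\infty(D)$. Then $\Gamma$, which is the graph of $h(\cdot,0)$, is smooth. The map $y\mapsto(y',h(y))$ is a smooth diffeomorphism up to the boundary, and $w$ is the last component of its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop holder}, Theorem \ref{thm w} applies near $x_0$. So $\Gamma$ is smooth, and $u^{\frac{2-\gamma}2}=c_\gamma^{1/\beta}w$ is smooth up to $\Gamma$. In the smooth normal coordinates $x=z+d\,\nu(z)$, $z\in\Gamma$, we have
\[
\frac wd=\int_0^1\nabla w\big(z+td\,\nu(z)\big)\cdot\nu(z)\,dt,
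\]
which is smooth and equals $1$ on $\Gamma$. Hence $u/d^\beta=c_\gamma(w/d)^\beta$ is smooth up to $\Gamma$ as well.
\end{proof}

The last argument also applies when $d$ is replaced by a regularized distance, that is, by any comparable function that is smooth up to $\Gamma$.

\section{Finite difference lemmas}\label{sec5}

We finish with the two facts about differences used above.

\begin{lemma}\label{lem leibniz}
Let $f,g\in C^\theta(\overline{B_R^+})$, $k\geq1$ and $\delta=\delta_\tau$. If $y$ and $y+2k\tau$ lie in $B_R^+$, then
\[
|\delta^{2k}(fg)(y)|\leq\|f\|_{L^\infty}|\delta^{2k}g(y)|+\|g\|_{L^\infty}|\delta^{2k}f(y)|+C|\tau|^\theta\sum_{i=0}^k\big(|\delta^kf|+|\delta^kg|\big)(y+i\tau),
\]
where $C$ depends only on $k$ and on the $C^\theta$ norms of $f$ and $g$.
\end{lemma}

\begin{proof}
Iterating $\delta(fg)=f\,\delta g+\delta f\,g(\cdot+\tau)$, we obtain
\[
\delta^{2k}(fg)(y)=\sum_{j=0}^{2k}\binom{2k}j\,\delta^jf(y)\;\delta^{2k-j}g(y+j\tau).
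\]
The indices $j=0$ and $j=2k$ give the first two terms. For any other $j$, one factor is a difference of order at least $k$, and so is a linear combination of differences of order $k$ at the points $y+i\tau$, $0\leq i\leq k$. The other factor is a difference of order at least one, and so is bounded by $C|\tau|^\theta$.
\end{proof}

\begin{lemma}\label{lem smooth}
Let $f\in C(\overline{B_R^+})$ and $r<R$. Assume that $|\delta_\tau^mf|\leq C|\tau|^N$ in $B_r^+$ for some $m,N\geq1$ and all small $\tau$. Then the tangential derivatives of $f$ of order less than $N$ exist and are continuous in $B_r\cap\{y_n\geq0\}$.
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(\R^{n-1})$ with $\int\phi=1$, and define
\[
S_tf(y):=f(y)-(-1)^m\!\int\phi(\xi)\,\delta_{(t\xi,0)}^mf(y)\,d\xi=\sum_{j=1}^m(-1)^{j+1}\binom mj\int\phi(\xi)f(y'+jt\xi,y_n)\,d\xi .
\]
The first expression shows that $|f-S_tf|\leq Ct^N$ in $B_r^+$. The second shows that $S_t$ is a tangential convolution with a smooth, compactly supported kernel at scale $t$. Since convolutions commute,
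\[
S_tf-S_{2t}f=S_t(f-S_{2t}f)-S_{2t}(f-S_tf).
\]
So the tangential derivatives of order $l$ of $S_tf-S_{2t}f$ are $O(t^{N-l})$ on compact subsets of $B_r\cap\{y_n\geq0\}$. Summing over dyadic $t$, the functions $S_{2^{-i}}f$ converge locally uniformly to $f$, and their tangential derivatives of order $l<N$ converge locally uniformly too.
\end{proof}

\end{document}
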